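\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remarkk}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\sfL}{\mathsf{L}}
\newcommand{\La}{\Lambda}
\newcommand{\dett}{{\textstyle\det_2}}
\newcommand{\tr}{\operatorname{trace}}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\proof}{\noindent{\bf Proof:\ }}
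\newcommand{\qed}{\hspace*{\fill}$\square$\bigskip}

\title{Solution of the Monge-Amp\`ere Equation on Wiener Space for
singular log-concave measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We construct strong solutions of the Monge-Amp\`ere equation on Wiener
space for targets which may be singular with respect to the Wiener
measure and at infinite Wasserstein distance from it. The target has a
log-concave density with respect to a reference measure of bounded
curvature, meaning that the potentials of its finite dimensional
marginals have Hessians between two positive constants. The source
may be any measure of bounded curvature. No product structure,
symmetry, locality of the interaction or entropy bound is assumed. We
also show that the solution is a Lipschitz function of the density, from
the Hellinger distance, near the diagonal, to the second order Sobolev
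norm. The theorem of Feyel and \"Ust\"unel is the case where the source
and the reference are both the Wiener measure.
\end{abstract}

\section{Introduction}

The problem posed by Monge in 1781 is to carry one distribution of mass
onto another at the least cost. On $\R^n$, for the quadratic cost, it
was solved by Brenier \cite{Bre}, and McCann \cite{Mc} gave the answer
a form in which the cost no longer appears: if $\rho=e^{-U}dx$ and
$m=e^{-V}dx$ are probabilities, exactly one gradient $T=\nabla\Phi$ of a
convex function sends $\rho$ to $m$. We write $T\rho=m$. The function
$\Phi$ solves the Monge-Amp\`ere equation
\begin{equation}\label{MA}
\det(\nabla^2\Phi)\,e^{-V\circ T}=e^{-U}.
\end{equation}
In infinite dimensions none of the three factors has a meaning by itself.

On an abstract Wiener space $(W,H,\mu)$ one takes the cost $|x-y|_H^2$.
Feyel and \"Ust\"unel \cite{FU1} proved that, when the corresponding
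Wasserstein distance $d_H(\mu,\nu)$ is finite, there is a unique optimal
map, of the form $I_W+\nabla\varphi$. The main theorem of \cite{FU2} says
that if $\nu=L\cdot\mu$, where $L$ is $H$-log-concave and $L\log L$ is
integrable, then $\varphi$ belongs to the Sobolev space $\DD_{2,2}$ and
\begin{equation}\label{FU}
\dett(I_H+\nabla^2\varphi)\,
\exp\Big\{-\delta\nabla\varphi-\frac12|\nabla\varphi|_H^2\Big\}\;
L\circ(I_W+\nabla\varphi)=1 .
\end{equation}
Later work has concerned the hypotheses on the density. Bogachev and
Kolesnikov obtained a weaker form of the equation when $\log L$ and
$L\log L$ are integrable \cite{BK1}, and the equation for the inverse
map when the Fisher information is finite \cite{BK2}. Fang and Nolot
\cite{FN} allowed densities on both sides. Further regularity results
for the two potentials are in \cite{Ust,CD}. In all these papers the
measures are absolutely continuous with respect to $\mu$.

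Log-concave measures on infinite dimensional spaces are very often
singular, Gibbs measures in infinite volume being the standard example.
Typically no coupling with $\mu$ has finite cost, and even the existence
of a map which deserves the name of Brenier is in question. Kolesnikov
and Zaev \cite{KZ} raised this problem. They constructed such maps for
measures having densities with respect to product measures and for
certain stationary Gibbs measures.

The purpose of this paper is to solve the Monge-Amp\`ere equation for
singular measures, with no assumption of independence or symmetry. Let
$\rho$ and $m$ be any two measures of bounded curvature (Definition
\ref{curv}). In Section \ref{maps} we construct an invertible map $T$
with $T\rho=m$ whose derivative $A$ is a symmetric positive operator on
$H$. In general $T-I_W$ does not take its values in $H$ and $A-I_H$ is
not Hilbert-Schmidt. What can be defined is the Jacobian of a
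perturbation $T+\nabla u$ relative to $T$:
$$
\La(u)=\dett(I_H+A^{-1}\nabla^2u)\,
\exp\big\{-\delta(A^{-1}\nabla u)-B(T,\nabla u)\big\},
\qquad u\in\DD_{2,2}(\rho).
$$
Here $B(y,k)$ is the second order remainder of the potential of $m$,
equal to $\frac12|k|^2_H$ when $m=\mu$. Our main result, Theorem
\ref{main}, has three parts. First, for each finitely supported $h$ we have
$T(\cdot+h)=T+\nabla u_h$ with $u_h\in\DD_{2,2}(\rho)$, and
$$
\La(u_h)=\frac{d\rho(\cdot+h)}{d\rho}.
$$
This is equation (\ref{MA}) at $x+h$ divided by the same equation at
$x$, the form which keeps a meaning for mutually singular measures.
Secondly, for every log-concave density $L$ with respect to $m$ there is
$u_L\in\DD_{2,2}(\rho)$ such that $T+\nabla u_L$ is monotone, sends $\rho$ to
$L\cdot m$, and satisfies
$$
\La(u_L)\;L\circ(T+\nabla u_L)=1 .
$$
Thirdly, the Sobolev distance between $u_L$ and $u_{L'}$ is controlled by
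the Hellinger affinity of $L$ and $L'$, with a constant which is sharp in
the Gaussian case. When $\rho=m=\mu$ we have $T=I_W$, and the second
equation is (\ref{FU}).

The first difficulty is compactness. Caffarelli's theorem \cite{Caf}
bounds the Lipschitz constants of the finite dimensional maps, but it
does not prevent a fixed coordinate of these maps from depending on more
and more remote variables. We exclude this by a commutator estimate
(Section \ref{finite}), applied to a quasi-central approximate unit in
the sense of Arveson \cite{Arv}. The estimate is a tensor maximum
principle for the diffusion operator of the Hessian metric, which goes
back to Calabi and has been developed for transport maps in
\cite{K3,KK}. The second difficulty is the convergence of the Hessians in
Hilbert-Schmidt norm. In Section \ref{strong} we obtain it by viewing the
finite dimensional problems as a Galerkin scheme for a strongly monotone
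operator. The underlying variational identity is, in the Gaussian case,
the structure equation of \cite{Ust}.

Two questions are left open. One would like to treat every uniformly
log-concave target, whereas we need the reference measure to have an
upper curvature bound, the rough part of the target being carried by
$L$. Also, when $\rho\ne m$, the map $T$ is obtained along a subsequence,
and we do not know whether it is unique.

\section{Preliminaries and notations}\label{prelim}

We work on $W=\R^{\N}$, with $H=\ell^2$ and the standard Gaussian
product measure $\mu$. The choice of an orthonormal basis of the
Cameron-Martin space carries any infinite dimensional abstract Wiener
space to this one. We denote by $(e_i)$ the canonical basis, by $H_0$ its
linear span, by $\pi_n$ the projection on the first $n$ coordinates and
by $\calF_n$ the $\sigma$-algebra generated by $\pi_n$; also
$\pi_n^\perp=I-\pi_n$. Functions on $\R^n$ are regarded as functions on
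$W$ and called cylindrical. The scalar product and the norm of $H$ are
$(\cdot,\cdot)$ and $|\cdot|$. The operator norm is $\|\cdot\|$ and the
Hilbert-Schmidt norm is $\|\cdot\|_2$.

The Carleman-Fredholm determinant $\dett(I+K)$ is continuous in
Hilbert-Schmidt norm, is invariant under similarity, and vanishes exactly
when $I+K$ is not invertible. On the symmetric operators $K\ge-I$, the
function $-\log\dett(I+K)$ is non-negative and convex, with gradient
$K(I+K)^{-1}$ where it is finite (cf.\ \cite{UZ}).

\begin{definition}\label{curv}
Let $0<\alpha\le\beta<\infty$. A probability on $\R^n$ has curvature in
$[\alpha,\beta]$ if it is of the form $e^{-V}dy$, where
$V-\frac\alpha2|y|^2$ and $\frac\beta2|y|^2-V$ are convex. A probability
on $W$ has curvature in $[\alpha,\beta]$ if all its images under the
$\pi_n$ do. We then say that it has bounded curvature.
\end{definition}

From now on $\rho$ and $m$ are two probabilities on $W$ with curvature in
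$[\alpha,\beta]$, and
$$
\rho_n=\pi_n\rho=e^{-U_n}dx,\qquad m_n=\pi_nm=e^{-V_n}dy,\qquad
\kappa=\sqrt{\beta/\alpha}.
$$
The letter $E$, without index, denotes the integral with respect to the
source measure.

A probability $\lambda=e^{-V}dy$ on $\R^n$ with curvature in
$[\alpha,\beta]$ satisfies the Poincar\'e inequality with constant
$1/\alpha$, and so do its conditional measures given some of the
coordinates \cite{BL}. For a vector field $\xi$ in the Sobolev space
$W^{1,2}(\lambda)$, the divergence
$\delta_\lambda\xi=(\nabla V,\xi)-\tr\nabla\xi$ satisfies, by two
integrations by parts,
\begin{equation}\label{div}
\int(\delta_\lambda\xi)^2d\lambda=
\int\big[(\nabla^2V\xi,\xi)+\tr(\nabla\xi\cdot\nabla\xi)\big]d\lambda .
\end{equation}
Differentiation under the integral sign gives, for $N>n$,
\begin{equation}\label{marg}
\begin{split}
\nabla V_n&=E_m[\pi_n\nabla V_N|\calF_n],\\
\nabla^2V_n&=E_m[\pi_n\nabla^2V_N\pi_n|\calF_n]-\Cov_m(\pi_n\nabla V_N|\calF_n).
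\end{split}
\end{equation}
By (\ref{div}) and (\ref{marg}), for $h\in H_0$ the martingale
$(\nabla V_n,h)$ converges in $L^2(m)$. Its limit $\delta_mh$ satisfies
$\int\partial_hg\,dm=\int g\,\delta_mh\,dm$ for smooth cylindrical $g$
with bounded derivatives.

The same holds for $\rho$. Hence $\nabla$ and $(\nabla,\nabla^2)$, defined
on these functions, are closable in $L^2(\rho)$. The domains of the
closures are $\DD_{2,1}(\rho)$ and $\DD_{2,2}(\rho)$, and $\delta$ denotes
the adjoint of $\nabla$ in $L^2(\rho)$. We put
$$
\X=\{u\in\DD_{2,2}(\rho):E[u]=0\},\qquad
\|u\|_\X^2=E\big[|\nabla u|^2+\|\nabla^2u\|_2^2\big].
$$
By the Poincar\'e inequality $\X$ is a Hilbert space. The subspaces
$\X_n$ of centered elements of $W^{2,2}(\rho_n)$ increase and have a
dense union.

The measure $m$ has no potential, but the second order objects attached
to $V_n$ do converge. We extend $\nabla^2V_n$ by zero on $\pi_n^\perp H$
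and put, for $k\in H$,
\begin{align*}
G_n(y,k)&=\nabla V_n(y+k)-\nabla V_n(y),\\
B_n(y,k)&=V_n(y+k)-V_n(y)-(\nabla V_n(y),k).
\end{align*}

\begin{lemma}\label{pot}
\begin{enumerate}
\item For $h\in H_0$ the measure $m(\cdot+h)$ is equivalent to $m$, with
density $\lim_n\exp(V_n-V_n(\cdot+h))$.
\item There is a measurable field of symmetric operators
$\alpha I\le M(y)\le\beta I$ such that $\nabla^2V_nh\to Mh$ in $L^2(m;H)$
for every $h\in H$.
\item There are measurable maps $G$ and $B$ on $W\times H$ such that
$G_n(\cdot,k)\to G(\cdot,k)$ and $B_n(\cdot,k)\to B(\cdot,k)$ in
$m$-probability for every $k\in H$. For almost all $y$, the function
$B(y,\cdot)-\frac\alpha2|\cdot|^2$ is convex, the gradient of $B(y,\cdot)$
is $G(y,\cdot)$ and is $\beta$-Lipschitz, and both vanish at $0$.
\end{enumerate}
\end{lemma}

\proof
For large $n$, the function $r_n=\exp(V_n-V_n(\cdot+h))$ is the density of
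$m(\cdot+h)$ on $\calF_n$, and
$$
\int r_n\log r_n\,dm=\int\big(V_n(y-h)-V_n(y)\big)dm\le\frac\beta2|h|^2 .
$$
Thus the martingale $(r_n)$ is uniformly integrable. Since the same is
true for $-h$, the first claim follows.

By (\ref{marg}), for $h\in H_0$ the sequence $(\nabla^2V_nh,h)$ is, from
some index on, a bounded submartingale. Its limit defines $M$ by
polarization. The operator $\Delta_n=\pi_nE_m[M|\calF_n]\pi_n-\nabla^2V_n$
lies between $0$ and $\beta I$, so that
$$
\int|\Delta_nh|^2dm\le\beta\int(\Delta_nh,h)\,dm\longrightarrow0 .
$$
As $\pi_nE_m[Mh|\calF_n]\to Mh$ in $L^2(m;H)$, this proves the second
claim on $H_0$, and then on $H$ by boundedness.

For $k\in H_0$ we have, almost surely,
$$
G_n(y,k)=\int_0^1\nabla^2V_n(y+sk)k\,ds,\qquad
B_n(y,k)=\int_0^1(G_n(y,sk),k)\,ds .
$$
These converge in probability by the first two claims. For
$k,k'\in\R^n$, the quantity $B_n(y,k')-B_n(y,k)-(G_n(y,k),k'-k)$ lies
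between $\frac\alpha2|k'-k|^2$ and $\frac\beta2|k'-k|^2$, and
$G_n(y,\cdot)$ is $\beta$-Lipschitz. We pass to the limit for $k,k'$ in a
countable dense subset of $H_0$ and extend by continuity.
\qed

In particular $dm(\cdot+h)/dm=\exp(-\delta_mh-B(\cdot,h))$ for $h\in H_0$.
This is a Cameron-Martin formula for $m$, and it determines $B$.

\begin{definition}
We denote by $\calC_0(m)$ the set of probability densities $e^{-f}$ with
respect to $m$, where $f$ is smooth, convex and cylindrical, with bounded
first and second derivatives. The elements of its closure $\calC(m)$ in
$L^1(m)$ are called log-concave densities.
\end{definition}

\begin{remarkk}\label{class}
{\rm Let $f:W\to\R\cup\{\infty\}$ be convex and lower semicontinuous,
with $\int e^{-f}dm=1$. Then $f=\sup_i\ell_i$ for a sequence of cylindrical
affine functions. The functions
$$
g_j=j^{-2}\log\Big(j^{-1}\sum_{i\le j}e^{j^2\ell_i}\Big)
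$$
are convex with bounded derivatives, satisfy $\ell_1-1\le g_j\le f$, and
converge to $f$. By dominated convergence $e^{-f}\in\calC(m)$. This covers
the normalized indicator of any closed convex set of positive measure.
If $m=\mu$ and $L$ is an $H$-log-concave density, then $E_\mu[L|\calF_n]$
is log-concave on $\R^n$ by \cite{FU0}, hence $L\in\calC(\mu)$.}
\end{remarkk}

We shall also use the following consequence of Lusin's theorem. Suppose
that $Z_n\to Z$ in probability in a Polish space, that the laws of the
$Z_n$ are uniformly absolutely continuous with respect to a probability
$\lambda$, and that $g_n\to g$ in $\lambda$-probability. Then
$g_n(Z_n)\to g(Z)$ in probability.

\section{Monge-Kantorovitch problem in finite dimensions}\label{finite}

We begin with the known facts that we need. They combine \cite{Bre,Mc},
Caffarelli's contraction theorem (\cite{Caf}; see \cite{CP} for the form
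with two constants), applied to the map and to its inverse, and the
interior regularity theory (see \cite{CF}).

\begin{theorem}\label{known}
Let $e^{-U}dx$ and $e^{-V}dy$ be probabilities on $\R^n$ with curvature in
$[\alpha,\beta]$ and $[\alpha,\beta']$ respectively. The Brenier map
$T=\nabla\Phi$ from the first to the second is bi-Lipschitz. Almost
everywhere, $A=\nabla^2\Phi$ satisfies
$\sqrt{\alpha/\beta'}\,I\le A\le\kappa I$ and equation (\ref{MA}) holds. If
$U$ and $V$ are smooth, so is $\Phi$.
\end{theorem}

For a vector field $\xi\in W^{1,2}(e^{-U}dx)$, the divergence of
$\xi\circ T^{-1}$ with respect to $e^{-V}dy$, evaluated at $T$, equals
$(\nabla V\circ T,\xi)-\tr(A^{-1}\nabla\xi)$. Hence, for Lipschitz $g$,
\begin{equation}\label{ibp}
E\Big[g\,\big((\nabla V\circ T,\xi)-\tr(A^{-1}\nabla\xi)\big)\Big]
=E\big[(\nabla g,A^{-1}\xi)\big].
\end{equation}
This formula only requires $T$ to be a bi-Lipschitz gradient with the
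right image and $V$ to be locally Lipschitz with $|\nabla V|\le C(1+|y|)$.
We put
$$
\sfL u=\tr(A^{-1}\nabla^2u)-(\nabla V\circ T,\nabla u).
$$
By (\ref{ibp}), $\sfL$ is symmetric with respect to $e^{-U}dx$. When
$\beta'=\beta$, formula (\ref{div}) gives
\begin{equation}\label{Lbound}
E[(\sfL u)^2]\le E\big[\beta|\nabla u|^2+\kappa^2\|\nabla^2u\|_2^2\big].
\end{equation}

The next estimate says that a matrix which almost commutes with the
Hessians of both potentials almost commutes with $A$. The second
inequality in it is of a known type, cf.\ \cite{K2}.

\begin{proposition}\label{comm}
In the setting of Theorem \ref{known}, suppose that $\beta'=\beta$. For
every real symmetric matrix $\chi$,
\begin{equation}\label{commest}
E\big\|[A,\chi]\big\|\le\frac{\kappa^2}{2\alpha}
\left(\int\big\|[\nabla^2U,\chi]\big\|e^{-U}dx+
\int\big\|[\nabla^2V,\chi]\big\|e^{-V}dy\right).
\end{equation}
Moreover $E\|\nabla^2\partial_i\Phi\|_2^2\le\kappa^2\beta$ for each $i$.
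\end{proposition}

\proof
Suppose first that $U$ and $V$ are smooth, and put $P=\nabla^2U$ and
$M=\nabla^2V\circ T$. Let $\partial_a$, $a=1,\dots,n$, be the derivatives
along the vectors $A^{-1/2}e_a$ at the point under consideration, and let
$A_a=\partial_aA$. We differentiate twice the logarithm of (\ref{MA}). By
the symmetry of $\nabla^3\Phi$ the result can be written
\begin{equation}\label{ric}
\sfL A=Q+AMA-P,\qquad Q=\sum_aA_aA^{-1}A_a ,
\end{equation}
and $Q_{ij}=\tr(A^{-1}\partial_iA\,A^{-1}\partial_jA)$.

Let $\langle\cdot,\cdot\rangle$ be the Hermitian product of
$\mathbb{C}^n$. The matrix $i[A,\chi]$ is Hermitian, and we define
$$
F(x)=\max_{v\ne0}\frac{\langle i[A,\chi]v,v\rangle}{\langle Av,v\rangle}.
$$
The numerator changes sign when $v$ is replaced by $\bar v$. Hence
$F\ge0$ and $\|[A,\chi]\|\le\kappa F$. The function $F$ is bounded, and it
is locally semiconvex, being the maximum of a compact family of smooth
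functions.

Fix $x_0$, and let $F_0=F(x_0)$, $Z=\frac12F_0I-i\chi$ and
$$
R(x)=A(x)Z+Z^*A(x)=F_0A(x)-i[A(x),\chi].
$$
At $x_0$ we have $R\ge0$, and there is $v$ with $Rv=0$ and
$\langle Av,v\rangle=1$. Put $w=Av$ and $p_a=A^{-1}A_av$, evaluated at
$x_0$. Extend $v$ to an affine function $v(x)$ with
$\partial_av=-\frac12p_a$. Then $\langle Av,v\rangle$ has zero gradient at
$x_0$. The smooth function
$$
b=F_0-\frac{\langle Rv,v\rangle}{\langle Av,v\rangle}
$$
touches $F$ from below at $x_0$, and
$\sfL b(x_0)=-\sfL\langle Rv,v\rangle(x_0)$. Since $Rv=0$ at $x_0$, we
have there
$$
\sfL\langle Rv,v\rangle=2\re\langle Zv,(\sfL A)v\rangle
-2\sum_a\re\langle(A_aZ+Z^*A_a)v,p_a\rangle
+\frac12\sum_a\langle Rp_a,p_a\rangle .
$$
We insert (\ref{ric}). The term $Q$ contributes
$2\sum_a\re\langle A_aZv,p_a\rangle$, which cancels the first half of the
middle sum. As $A_av=Ap_a$, the second half equals
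$-\sum_a\langle Rp_a,p_a\rangle$. Therefore
$$
\sfL\langle Rv,v\rangle=2\re\langle AZv,Mw\rangle-2\re\langle Zv,Pv\rangle
-\frac12\sum_a\langle Rp_a,p_a\rangle .
$$
The relation $Rv=0$ reads $AZv=-Z^*w$. Using it, and $R\ge0$, we get
$$
\sfL\langle Rv,v\rangle\le
-F_0\big(\langle Mw,w\rangle+\langle Pv,v\rangle\big)
-\langle i[M,\chi]w,w\rangle+\langle i[P,\chi]v,v\rangle .
$$
Now $|w|^2+|v|^2\ge2\langle w,v\rangle=2$, while $|w|^2\le\kappa$ and
$|v|^2\le\kappa$. Thus, at every point where $F$ is twice differentiable,
\begin{equation}\label{sub}
\sfL F\ge2\alpha F-\kappa\big(\|[M,\chi]\|+\|[P,\chi]\|\big).
\end{equation}
By Alexandrov's theorem this holds almost everywhere. It also holds in
the sense of distributions, because the singular part of the Hessian of a
semiconvex function is non-negative.

Take a smooth $\eta$ with $0\le\eta\le1$, equal to $1$ on the unit ball
and of compact support, and put $\eta_r=\eta(\cdot/r)$. The second order
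coefficients of $\sfL$ are bounded and its drift has linear growth, so
$E|\sfL\eta_r|\to0$ as $r\to\infty$. Testing (\ref{sub}) against
$\eta_re^{-U}$ and letting $r\to\infty$ proves (\ref{commest}). In the same
way, $\sfL A_{ii}\ge Q_{ii}-\beta$ gives $E[Q_{ii}]\le\beta$, and
$\|\partial_iA\|_2^2\le\kappa^2Q_{ii}$.

In the general case we mollify $U$ and $V$ with an even kernel and
normalize. The curvature bounds are preserved, the potentials converge
uniformly, and their Hessians converge boundedly almost everywhere. The
Brenier maps are uniformly Lipschitz with bounded means, so by uniqueness
they converge locally uniformly to $T$. Both inequalities pass to the
limit, their left sides being weakly lower semicontinuous.
\qed

The first inequality in the proof of the next lemma is a version of an
entropy estimate of Kolesnikov (\cite{K1}; see also
\cite[Proposition 2.4]{BK2}).

\begin{lemma}\label{hell}
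Let $e^{-U}dx$ have curvature in $[\alpha,\beta]$, and let $\nabla\Phi_0$,
$\nabla\Phi_1$ be its Brenier maps to two probabilities
$\nu_j=e^{-W_j}dy$, $j=0,1$, with curvature in $[\alpha,\beta']$. Put
$$
q(u)=E\big[\alpha|\nabla u|^2+\kappa^{-2}\|\nabla^2u\|_2^2\big].
$$
Then $q(\Phi_0-\Phi_1)\le-8\log\int e^{-(W_0+W_1)/2}dy$.
\end{lemma}

\proof
Write $T_j=\nabla\Phi_j$ and $A_j=\nabla^2\Phi_j$. By (\ref{MA}) for the two
maps, the relative entropy of $\nu_0$ with respect to $\nu_1$ is
$$
\Ent(\nu_0|\nu_1)=E\big[W_1(T_0)-W_1(T_1)-\log\det A_0+\log\det A_1\big].
$$
We expand the integrand around $(T_1,A_1)$. The first order terms have
zero mean, by (\ref{ibp}) for $T_1$ with $g=1$ and $\xi=T_0-T_1$. The
Hessian of $W_1$ is at least $\alpha$, and that of $-\log\det$ is at least
$\kappa^{-2}$ on $\{0<A\le\kappa I\}$. Hence
$$
q(\Phi_0-\Phi_1)\le2\Ent(\nu_0|\nu_1).
$$
Let $z=\int e^{-(W_0+W_1)/2}dy$. The probability
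$\bar\nu=z^{-1}e^{-(W_0+W_1)/2}dy$ also has curvature in $[\alpha,\beta']$.
If $\nabla\bar\Phi$ is the corresponding Brenier map, then
\begin{align*}
q(\Phi_0-\Phi_1)&\le2q(\bar\Phi-\Phi_0)+2q(\bar\Phi-\Phi_1)\\
&\le4\Ent(\bar\nu|\nu_0)+4\Ent(\bar\nu|\nu_1)=-8\log z .
\end{align*}
\qed

\section{Gradient maps between mutually singular measures}\label{maps}

\begin{definition}
A measurable map $T=(T^i)_{i\ge1}$ from $W$ to $W$ is a monotone gradient
map if each $T^i$ belongs to $\DD_{2,1}(\rho)$ and, $\rho$-almost surely,
$(\partial_jT^i)$ is the matrix of a bounded, symmetric, non-negative
operator on $H$. This operator is called the derivative of $T$.
\end{definition}

Let $T_n=\nabla\Phi_n$ be the Brenier map from $\rho_n$ to $m_n$, regarded
as a map from $W$ to $\R^n\subset W$. Let $A_n$ be $\nabla^2\Phi_n$,
extended by the identity on $\pi_n^\perp H$. Thus
$\kappa^{-1}I\le A_n\le\kappa I$, and $\nabla T_n^i=A_ne_i$ for $i\le n$.

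\begin{theorem}\label{exist}
There are a monotone gradient map $T$ and a subsequence along which
$T_n^i\to T^i$ in $\DD_{2,1}(\rho)$ for every $i$. The map $T$ sends $\rho$
to $m$, and its derivative $A$ satisfies $\kappa^{-1}I\le A\le\kappa I$.
There is a measurable map $S$ such that $S\circ T=I_W$ $\rho$-almost
surely and $T\circ S=I_W$ $m$-almost surely.
\end{theorem}

The proof rests on the following lemma, in which $M$ and $P$ are the
operator fields attached to $m$ and $\rho$ by Lemma \ref{pot}.

\begin{lemma}\label{unit}
For all integers $i,N\ge1$ there are $k\geq i$ and a symmetric operator
$\chi=\pi_k\chi\pi_k$ such that $\chi e_i=e_i$ and
$$
\int\big\|[M,\chi]\big\|dm+\int\big\|[P,\chi]\big\|d\rho\le\frac{4(\beta+2)}N .
$$
\end{lemma}

\proof
For fixed $k$, the norm $\|\pi_l^\perp M\pi_k\|$ tends boundedly to zero as
$l\to\infty$, and likewise for $P$. So we can choose
$i=k_0<k_1<\dots<k_{N+1}$ such that the projections $\Pi_j=\pi_{k_j}$
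satisfy
$$
\int\|\Pi_{j+1}^\perp M\Pi_j\|dm\le\frac1N,\qquad
\int\|\Pi_{j+1}^\perp P\Pi_j\|d\rho\le\frac1N .
$$
Take $\chi=N^{-1}\sum_{j=1}^N\Pi_j$ and $k=k_N$. We have
$[M,\Pi_j]=R_j-R_j^*$, where
\begin{align*}
R_j=\Pi_j^\perp M\Pi_j={}&(\Pi_{j+1}-\Pi_j)M(\Pi_j-\Pi_{j-1})\\
&+\Pi_{j+1}^\perp M\Pi_j+(\Pi_{j+1}-\Pi_j)M\Pi_{j-1}.
\end{align*}
As $j$ varies, the first terms have mutually orthogonal initial spaces
and mutually orthogonal ranges, so their sum has norm at most $\beta$. The
norm of each remaining term has mean at most $1/N$. Hence
$\int\|[M,\chi]\|dm\le2(\beta+2)/N$, and the same holds for $P$.
\qed

\noindent{\bf Proof of Theorem \ref{exist}:}
Fix $i$ and $N$, and take $\chi$ and $k$ from Lemma \ref{unit}. Since
$\chi$ has finite rank, Lemma \ref{pot} shows that
$\int\|[\nabla^2V_n-M,\chi]\|dm\to0$, and similarly for $U_n$ and $P$. We
have $\pi_k^\perp A_ne_i=\pi_k^\perp[A_n,\chi]e_i$, and this vector has
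norm at most $\kappa$. Proposition \ref{comm} therefore gives
$$
\limsup_nE|\pi_k^\perp\nabla T_n^i|^2\le
\kappa\limsup_nE\big\|[A_n,\chi]\big\|\le\frac CN ,
$$
where $C$ depends only on $\alpha$ and $\beta$. Put
$g_n=E[T_n^i|\calF_k]$. The Poincar\'e inequality for the conditional
measures of $\rho_n$ yields
$$
\limsup_nE(T_n^i-g_n)^2\le\frac C{\alpha N}.
$$
For $h\in\R^k$ and $n>k$,
$$
\partial_hg_n=E[\partial_hT_n^i|\calF_k]-\Cov(T_n^i,\partial_hU_n|\calF_k).
$$
By the same inequality, this is at most $\kappa(1+\beta/\alpha)|h|$ in
absolute value. The $g_n$ are thus uniformly Lipschitz functions on
$\R^k$, with the common mean $\int y_i\,dm$, and they form a relatively
compact set in $L^2(\rho)$. As $N$ is arbitrary, $(T_n^i)_n$ is relatively
compact in $L^2(\rho)$. By a diagonal argument, $T_n^i\to T^i$ in
$L^2(\rho)$ for every $i$ along a subsequence. Since $\pi_jT_n$ has law
$m_j$ for $n\ge j$, we get $T\rho=m$.

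For $g\in W^{2,2}(\rho_l)$, integration by parts and (\ref{div}) give
$$
E|\nabla g|^2\le\|g\|_{L^2(\rho)}
\Big(E\big[\beta|\nabla g|^2+\|\nabla^2g\|_2^2\big]\Big)^{1/2}.
$$
Take $g=T_n^i-T_l^i$ with $i\le n\le l$. The last factor is bounded, by
the second part of Proposition \ref{comm}. So the convergence holds in
$\DD_{2,1}(\rho)$. The symmetry and the bounds of $A_n$ pass to the limit.

We record a consequence. Let $g_n$ be $\calF_n$-measurable, with values
in a separable Hilbert space. Then, along our subsequence,
\begin{equation}\label{compose}
g_n\to g\ \text{in $m$-probability}\quad\Longrightarrow\quad
g_n\circ T_n\to g\circ T\ \text{in $\rho$-probability}.
\end{equation}
Indeed, for $j\le n$ the variable $(g_n-g_j)\circ T_n$ has the same law as
$g_n-g_j$, and $g_j\circ T_n\to g_j\circ T$ for fixed $j$ by Lusin's
theorem.

Finally we exchange $\rho$ and $m$. Along a further subsequence the
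coordinates of $S_n=T_n^{-1}$ converge in $L^2(m)$ to those of a map $S$.
Since $S_n^i\circ T_n=x_i$, (\ref{compose}) gives $S\circ T=I_W$. The other
identity follows by symmetry.
\qed

From now on $n$ runs through this subsequence. After thinning it once
more, we may assume that $A_n\to A$ strongly, almost surely. Then
$A_n^{-1}$ and $A_n^{-1/2}$ converge strongly as well. If $\rho=m$, then
$T_n=\pi_n$, so that $T=I_W$ and $A=I_H$.

\subsection{Application to Gibbs measures}

On $\R^n$, curvature in $[\alpha,\beta]$ is inherited by marginals: the
lower bound by \cite{BL} and the upper bound by (\ref{marg}). It is also
preserved by weak limits. Hence any limit point on $W$ of finite
dimensional measures with curvature in $[\alpha,\beta]$ has curvature in
$[\alpha,\beta]$.

For instance, let $\N$ be the vertex set of a connected graph with degrees
at most $d$, and let $w$ be an even function with $0<c\le w''\le C$. The
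probabilities on $\R^N$ proportional to
$$
\exp\Big\{-\frac12\sum_{i\le N}y_i^2-\sum_{i\sim j,\ i<j\le N}w(y_i-y_j)\Big\}
$$
are centered and have curvature in $[1,1+2dC]$. They are therefore tight;
let $m$ be a limit point. Choose infinitely many disjoint edges
$\{i_l,j_l\}$ and put $z_l=(y_{i_l}-y_{j_l})/\sqrt2$. The Brascamp-Lieb
inequality gives $\int z_l^2\,dm\le(1+2c)^{-1}$. The function
$Z_N=(N^{-1}\sum_{l\le N}z_l^2)^{1/2}$ is $N^{-1/2}$-Lipschitz, so its
variance under $m$ is at most $1/N$. Consequently
$\limsup_jZ_{j^2}\le(1+2c)^{-1/2}$ $m$-almost surely, whereas $Z_N\to1$
$\mu$-almost surely. Both properties are invariant under translation by
$H$. Thus every measure $L\cdot m$ is singular with respect to $\mu$, and
it has no coupling with $\mu$ under which $x-y\in H$.

For a second family of examples, let $Y$ have any law on $W$ whose
marginals are $\alpha$-uniformly log-concave, possibly degenerate, and let
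$Z$ be independent of $Y$ with law $\mu$. For every $\varepsilon>0$, the law
of $Y+\sqrt\varepsilon Z$ has curvature in
$[(\alpha^{-1}+\varepsilon)^{-1},\varepsilon^{-1}]$.

\section{Strong solutions of the Monge-Amp\`ere equation for singular
measures}\label{strong}

We first give a meaning to the Jacobian. Let $\sfL_n$ be the operator of
Section \ref{finite} attached to $T_n$.

\begin{lemma}\label{oper}
For $u\in\X$, the field $A^{-1}\nabla u$ belongs to the domain of $\delta$,
and $\calL_Tu=\delta(A^{-1}\nabla u)$ defines a bounded operator from $\X$
to $L^2(\rho)$. If $u_n\in\X_n$ and $u_n\to u$ in $\X$, then
$-\sfL_nu_n\to\calL_Tu$ weakly in $L^2(\rho)$.
\end{lemma}

\proof
Every $u\in\X$ is the limit of such a sequence, and $(\sfL_nu_n)$ is
bounded in $L^2(\rho)$ by (\ref{Lbound}). If $g$ is smooth and cylindrical
with bounded derivatives, then for large $n$ formula (\ref{ibp}) gives
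$$
-E[g\,\sfL_nu_n]=E\big[(\nabla g,A_n^{-1}\nabla u_n)\big]
\longrightarrow E\big[(\nabla g,A^{-1}\nabla u)\big].
$$
This identifies the weak limit, and (\ref{Lbound}) bounds its norm.
\qed

The Jacobian of $T+\nabla u$ relative to $T$ is now defined, for every
$u\in\X$, by
\begin{equation}\label{jac}
\La(u)=\dett(I_H+A^{-1}\nabla^2u)\exp\big\{-\calL_Tu-B(T,\nabla u)\big\}.
\end{equation}
It is a continuous function of $u\in\X$ for convergence in probability.

We consider two kinds of perturbations $T_n'=T_n+\nabla u_n$, with
$u_n\in\X_n$ and $n$ large:
\begin{itemize}
\item[(a)] $T_n'=T_n(\cdot+h)$, for a fixed $h\in H_0$;
\item[(b)] $T_n'$ is the Brenier map from $\rho_n$ to $e^{-f}\cdot m_n$, for
a fixed $e^{-f}\in\calC_0(m)$.
\end{itemize}
The following convergence is the essential step.

\begin{theorem}\label{conv}
In both cases $(u_n)$ converges in $\X$.
\end{theorem}

\proof
Put $A_n'=A_n+\nabla^2u_n$. By Theorem \ref{known} there is $\sigma>1$,
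independent of $n$, such that $\sigma^{-1}A_n\le A_n'\le\sigma A_n$. In both
cases $T_n'\rho_n=e^{-f_n}\cdot m_n$ with $f_n$ Lipschitz. In case (b),
$f_n=f$. In case (a), equation (\ref{MA}) gives
\begin{equation}\label{fn}
f_n\circ T_n'=U_n-U_n(\cdot+h),
\end{equation}
and hence $\nabla f_n\circ T_n'=-\zeta_n$, where
$$
\zeta_n=A_n(\cdot+h)^{-1}\big(\nabla U_n(\cdot+h)-\nabla U_n\big).
$$
These fields are uniformly bounded. By Lemma \ref{pot} applied to $\rho$,
they converge in $L^2(\rho;H)$ to some $\zeta$. To treat the two cases
together, we set $f=0$ in case (a) and $\zeta_n=\zeta=0$ in case (b).

We apply (\ref{ibp}) with $g=1$ and $\xi=\nabla\phi$ to $T_n'$ and to $T_n$,
and subtract. For all $\phi\in\X_n$ we obtain
\begin{multline}\label{EL}
E\Big[\big(G_n(T_n,\nabla u_n)+\nabla f(T_n+\nabla u_n)-\zeta_n,\nabla\phi\big)\\
+\tr\big((A_n^{-1}-A_n'^{-1})\nabla^2\phi\big)\Big]=0 .
\end{multline}

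Let $\theta$ be the $C^1$ function on $\R$ which equals $s/(1+s)$ on
$[\sigma^{-1}-1,\sigma-1]$ and is affine on each side of this interval.
Then $\theta(0)=0$ and $\sigma^{-2}\le\theta'\le\sigma^2$. Let $K$ and $K'$ be
symmetric Hilbert-Schmidt operators. Between an eigenbasis of $K$ and an
eigenbasis of $K'$, the matrix entries of $\theta(K)-\theta(K')$ are those
of $K-K'$ multiplied by difference quotients of $\theta$. Therefore
\begin{equation}\label{theta}
\begin{split}
\|\theta(K)-\theta(K')\|_2&\le\sigma^2\|K-K'\|_2,\\
\tr\big((\theta(K)-\theta(K'))(K-K')\big)&\ge\sigma^{-2}\|K-K'\|_2^2 .
\end{split}
\end{equation}
Let $\calH=L^2(\rho;H)\oplus L^2(\rho;H\otimes H)$, and write
$Dv=(\nabla v,\nabla^2v)\in\calH$. For $v\in\X_n$ define
$\calN_n(v)\in\calH$ as the pair with components
$$
G_n(T_n,\nabla v)+\nabla f(T_n+\nabla v)-\zeta_n,\qquad
A_n^{-1/2}\,\theta\big(A_n^{-1/2}\nabla^2v\,A_n^{-1/2}\big)A_n^{-1/2}.
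$$
Define $\calN(v)$, for $v\in\X$, by the same formulas with $G$, $T$, $A$ and
$\zeta$. For $v=u_n$, the argument of $\theta$ has its spectrum in
$[\sigma^{-1}-1,\sigma-1]$, so the second component equals
$A_n^{-1}-A_n'^{-1}$. Thus (\ref{EL}) becomes
\begin{equation}\label{gal}
(\calN_n(u_n),D\phi)_\calH=0\qquad\text{for all }\phi\in\X_n .
\end{equation}

By (\ref{theta}), the convexity of $f$ and the curvature bounds, there are
$c,C>0$, independent of $n$, such that
\begin{align*}
\|\calN_n(v)-\calN_n(v')\|_\calH&\le C\|v-v'\|_\X,\\
\big(\calN_n(v)-\calN_n(v'),D(v-v')\big)_\calH&\ge c\|v-v'\|_\X^2 .
\end{align*}
By Lemma \ref{pot} the same holds for $\calN$. A Lipschitz, strongly
monotone operator from a Hilbert space to its dual is bijective
(Zarantonello's theorem, \cite[Theorem 25.B]{Zei}). Hence there is
$u\in\X$ such that
\begin{equation}\label{limEL}
(\calN(u),D\phi)_\calH=0\qquad\text{for all }\phi\in\X .
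\end{equation}

Next, $\calN_n(v)\to\calN(v)$ in $\calH$ for each $v\in\bigcup_k\X_k$.
Indeed, for a constant vector $k$, we have $G_n(T_n,k)\to G(T,k)$ in
probability by (\ref{compose}). The uniform Lipschitz bound in $k$ extends
this to random vectors. The second component converges almost surely in
Hilbert-Schmidt norm, by (\ref{theta}) and the strong convergence of
$A_n^{-1/2}$. Both components are dominated by a multiple of
$1+|\nabla v|+\|\nabla^2v\|_2$.

For such a $v$ and for large $n$, (\ref{gal}) and (\ref{limEL}) give
\begin{align*}
c\|v-u_n\|_\X^2&\le\big(\calN_n(v)-\calN_n(u_n),D(v-u_n)\big)_\calH\\
&=\big(\calN_n(v)-\calN(u),D(v-u_n)\big)_\calH .
\end{align*}
It follows that
$c\limsup_n\|v-u_n\|_\X\le\|\calN(v)-\calN(u)\|_\calH\le C\|v-u\|_\X$. Since
$v$ can be taken arbitrarily close to $u$, we conclude that $u_n\to u$.
\qed

We come to the main result.

\begin{theorem}\label{main}
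Let $\rho$ and $m$ be probabilities on $W$ with curvature in
$[\alpha,\beta]$, and let $T$ be the map of Theorem \ref{exist}, which
sends $\rho$ to $m$.
\begin{enumerate}
\item For every $h\in H_0$ there is $u_h\in\DD_{2,2}(\rho)$ such that
$T(\cdot+h)=T+\nabla u_h$ and
$$
\La(u_h)=\frac{d\rho(\cdot+h)}{d\rho}\qquad\rho\text{-almost surely}.
$$
\item For every log-concave density $L\in\calC(m)$ there is
$u_L\in\DD_{2,2}(\rho)$ such that $T_L=T+\nabla u_L$ is a monotone gradient
map which sends $\rho$ to $L\cdot m$. Its derivative $A+\nabla^2u_L$ is
almost surely invertible and at most $\kappa I$, and
$$
\La(u_L)\;L\circ T_L=1\qquad\rho\text{-almost surely}.
$$
\item For all $L,L'\in\calC(m)$,
$$
E\Big[\alpha|\nabla(u_L-u_{L'})|^2+\kappa^{-2}\|\nabla^2(u_L-u_{L'})\|_2^2\Big]
\le-8\log\int\sqrt{LL'}\,dm .
$$
\end{enumerate}
\end{theorem}

\proof
Consider either of the cases (a) and (b), and let $u$ be the limit given
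by Theorem \ref{conv}. We divide equation (\ref{MA}) for $T_n'$ by the same
equation for $T_n$. Using
$$
V_n(T_n')-V_n(T_n)=(\nabla V_n(T_n),\nabla u_n)+B_n(T_n,\nabla u_n),
$$
we get
\begin{equation}\label{finMA}
-\sfL_nu_n=\log\dett(I+A_n^{-1}\nabla^2u_n)-B_n(T_n,\nabla u_n)-f_n\circ T_n' .
\end{equation}
Each term on the right converges in probability.

For the first, $A_n^{-1}\nabla^2u_n\to A^{-1}\nabla^2u$ in probability for
the Hilbert-Schmidt norm, and the limiting determinant is positive because
$A+\nabla^2u\ge\sigma^{-1}A$. The second converges to $B(T,\nabla u)$, by
(\ref{compose}) and the bound
$|B_n(y,k)-B_n(y,k')|\le\beta(|k|+|k'|)|k-k'|$. The third converges to
$f(T+\nabla u)$ in case (b). In case (a) it converges to
$\log(d\rho(\cdot+h)/d\rho)$, by (\ref{fn}) and Lemma \ref{pot}.

By Lemma \ref{oper}, the left side of (\ref{finMA}) converges weakly in
$L^2(\rho)$ to $\calL_Tu$. The two limits must coincide, and this gives the
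two equations of the theorem, the second for $L\in\calC_0(m)$.

In case (a), the relation $\nabla u=T(\cdot+h)-T$ follows by passing to the
limit in each coordinate, since $\rho(\cdot+h)$ is equivalent to $\rho$. The
first part is proved. In case (b) we write $u=u_L$. For large $n$, the law
of $T_n'$ is the image of $L\cdot m$ under $\pi_n$, so $T_L\rho=L\cdot m$. The
bounds $0\le A_n'\le\kappa I$ pass to the limit. Lemma \ref{hell}, applied
to $L\cdot m_n$ and $L'\cdot m_n$, gives the third part for
$L,L'\in\calC_0(m)$.

Now let $L\in\calC(m)$, and let $L_j\in\calC_0(m)$ converge to $L$ in
$L^1(m)$. Then $\int\sqrt{L_jL_l}\,dm\to1$ as $j,l\to\infty$. Hence
$(u_{L_j})$ is a Cauchy sequence in $\X$, and its limit $u_L$ does not
depend on the approximation. The third part, the relation
$T_L\rho=L\cdot m$ and the bounds $0\le A+\nabla^2u_L\le\kappa I$ follow by
continuity.

The laws $L_j\cdot m$ of the maps $T_{L_j}$ are uniformly absolutely
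continuous with respect to $m$. By the consequence of Lusin's theorem
stated in Section \ref{prelim}, $L_j\circ T_{L_j}\to L\circ T_L$ in
probability. Since $\La(u_{L_j})\to\La(u_L)$ in probability, we obtain
$\La(u_L)\,L\circ T_L=1$. In particular the determinant in (\ref{jac}) does
not vanish, so $A+\nabla^2u_L$ is invertible.
\qed

\begin{remarkk}
{\rm The constant $8$ cannot be lowered. For $\rho=m=\mu$, $L'=1$ and
$L=\exp(\delta h-\frac12|h|^2)$ we have $u_L=\delta h$ and $u_{L'}=0$, and
both sides of the inequality equal $|h|^2$.}
\end{remarkk}

When the source is the reference measure itself, the solution is that of
the Monge problem, and we recover the theorem of \cite{FU2}.

\begin{corollary}
For every $L\in\calC(m)$, the following identity holds in $[0,\infty]$:
$$
\int L\log L\,dm=E\big[B(T,\nabla u_L)-\log\dett(I_H+A^{-1}\nabla^2u_L)\big].
$$
If $\rho=m$, then $d_H^2(m,L\cdot m)=E|\nabla u_L|^2<\infty$, so that
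$I_W+\nabla u_L$ is optimal for the cost $|x-y|^2$. If $\rho=m=\mu$ and $L$
is any $H$-log-concave density, then the optimal potential $\varphi$
belongs to $\DD_{2,2}$ and satisfies (\ref{FU}).
\end{corollary}

\proof
For the identity, take the mean of the logarithm of the equation and use
$E[\calL_Tu_L]=0$.

Suppose that $\rho=m$. Then $T=I_W$, and
$d_H^2(m,L\cdot m)\le E|\nabla u_L|^2$. If $L\in\calC_0(m)$, every coupling
of $m$ and $L\cdot m$ projects to a coupling of $m_n$ and $L\cdot m_n$, for
large $n$. Hence $E|\nabla u_n|^2\le d_H^2(m,L\cdot m)$, and equality
follows in the limit. It extends to $\calC(m)$ by the triangle inequality,
since
$$
d_H^2(L\cdot m,L_j\cdot m)\le E|\nabla(u_L-u_{L_j})|^2\longrightarrow0 .
$$

For the last claim, $L\in\calC(\mu)$ by Remark \ref{class}, and the optimal
map is unique by \cite{FU1}. Thus $\varphi=u_L$ up to a constant. Here
$A=I_H$ and $B(y,k)=\frac12|k|^2$, so our equation is (\ref{FU}).
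\qed

We end by showing that, for a lower semicontinuous potential and a given
$T$, the equation has no other monotone strong solution.

\begin{proposition}
Let $L=e^{-f}$ be a probability density with respect to $m$, where
$f:W\to\R\cup\{\infty\}$ is convex and lower semicontinuous. If $v\in\X$
satisfies $A+\nabla^2v\ge0$ and $\La(v)\,L\circ(T+\nabla v)=1$ almost
surely, then $v=u_L$.
\end{proposition}

\proof
For a lower semicontinuous convex function $g$ on $W$, and for $u\in\X$
with $A+\nabla^2u\ge0$, put
$$
J_g(u)=E\big[-\log\dett(I_H+A^{-1}\nabla^2u)+B(T,\nabla u)+g(T+\nabla u)\big].
$$
The first two terms are non-negative and $g$ has an affine minorant, so
$J_g(u)$ is well defined. If $u$ solves the equation for $e^{-g}$, the
integrand equals $-\calL_Tu$, and then $J_g(u)=0$.

Take the functions $g_j\le f$ of Remark \ref{class}. Put
$c_j=\int e^{-g_j}dm$, which tends to $1$, and let $f_j=g_j+\log c_j$ and
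$L_j=e^{-f_j}\in\calC_0(m)$. The integrand of $J_{f_j}$ is convex in
$(\nabla u,\nabla^2u)$, and remains so after subtraction of
$\frac\alpha2|\nabla u|^2$. Its gradient at $u_{L_j}$ is the field
$\calN(u_{L_j})$ of the proof of Theorem \ref{conv}, formed with $f_j$. By
(\ref{limEL}),
$$
\frac\alpha2E|\nabla(v-u_{L_j})|^2\le J_{f_j}(v)-J_{f_j}(u_{L_j})
\le J_f(v)+\log c_j=\log c_j .
$$
Since $u_{L_j}\to u_L$ in $\X$, we get $v=u_L$.
\qed

\end{document}
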